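\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}{Problem}
\newcommand{\Z}{\mathbb Z}\newcommand{\R}{\mathbb R}\newcommand{\E}{\mathbb E}
\newcommand{\cB}{\mathcal B}\newcommand{\cS}{\mathcal S}\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}\newcommand{\cL}{\mathcal L}\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}\newcommand{\one}{\mathbf 1}
\renewcommand{\o}{{\sf o}}\newcommand{\x}{{\sf x}}\newcommand{\ox}{{\sf ox}}
\newcommand{\bulk}{\varnothing}\newcommand{\vp}{\varphi}\newcommand{\ep}{\epsilon}
\newcommand{\tg}{\tilde g}\newcommand{\ks}{\mathfrak s}
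\newcommand{\kc}{\mathfrak c}\newcommand{\kp}{\mathfrak p}
\newcommand{\dist}{\operatorname{dist}}\newcommand{\av}{\operatorname{av}}
\newcommand{\Cov}{\operatorname{Cov}}

\title{A Renormalisation Group Map for Weakly Coupled $|\varphi|^4$ Models\\ in All Dimensions $d\ge 4-2\eta$, and the Critical Window}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a renormalisation group (RG) map for the weakly coupled $n$-component $|\vp|^4$ model with interaction $(-\Delta)^{1-\eta/2}$, for every $\eta\in[0,2)$ and every dimension at or above the upper critical dimension $4-2\eta$. Park's construction required $\eta<1/2$ and $d\ge4$. Our map has at most three bulk coupling constants, whatever the dimension. In the whole range, we use it to obtain the exact decay of the critical two-point function, and to prove the torus plateau and the torus scaling limits throughout the critical window. This proves the critical-window conjecture of Park, including its nearest-neighbour case.
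\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $d,n\ge1$, let $\Lambda_N=\Z^d/L^N\Z^d$, and write $(f,f')=\sum_xf_x\cdot f'_x$ for $\R^n$-valued functions on the lattice.

\begin{definition}
For $\eta\in[0,2)$, $g>0$ and $\nu\in\R$, we write $\langle\cdot\rangle_{g,\nu,N}$ for the expectation on $(\R^n)^{\Lambda_N}$ with density proportional to
\[
\exp\Big(-\tfrac12\big(\vp,(-\Delta)^{1-\eta/2}\vp\big)-\sum_{x\in\Lambda_N}\big(\tfrac12\nu|\vp_x|^2+\tfrac14g|\vp_x|^4\big)\Big).
\]
\end{definition}

Put $\alpha=2-\eta$. The interaction is nearest-neighbour if $\eta=0$, and otherwise decays as $|x|^{-d-\alpha}$. The upper critical dimension is $d_{c,u}=2\alpha$ \cite{FMN}. Throughout the article we assume $d\ge2\alpha$.

Building on the RG map of Brydges and Slade \cite{BS5} for $(d,\eta)=(4,0)$, Park \cite{P1} constructed an RG map for $d\ge4$ and $\eta\in[0,1/2)$, with observables and with an error coordinate that decays at large fields. In \cite{P2} he deduced the critical two-point function, the plateau and the torus scaling limits at $\nu=\nu_c$, in the same range. Our main result, Theorem~\ref{thm:main}, removes both restrictions on $(d,\eta)$.

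\subsection{Addressed problems}

The range of \cite{P1,P2} omits every $\alpha\le3/2$ and every $d\le3$. In particular it omits the three long-range models that lie exactly at their upper critical dimension, namely $(d,\alpha)=(1,\frac12),(2,1),(3,\frac32)$. The extension to all $\eta$ is predicted in \cite[Section~1.1]{P2}, where the obstacle is identified as the construction of the map.

\begin{problem}\label{pr1}
Construct the RG map for all $\eta\in[0,2)$ and $d\ge d_{c,u}$, and obtain the critical two-point function, the plateau and the torus scaling limits in this range.
\end{problem}

The results of \cite{P2} on the torus concern the single point $\nu_c$. A universal profile is expected in a volume-dependent window around it \cite{BZ}. This is known for the hierarchical model \cite{MPS,PS}, and is stated as a conjecture for the present model in \cite[Section~1.6]{P2}.

\begin{problem}\label{pr2}
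Find $\mathsf w_N$ such that, at $\nu=\nu_c+s\mathsf w_N$, the rescaled average spin converges to the random vector $Y_s\in\R^n$ with density proportional to $e^{-\frac14|y|^4-\frac s2|y|^2}$.
\end{problem}

Both problems are solved by Theorems~\ref{thm:main} and \ref{thm:window}.

\subsection{Fluctuation integral}

Let $\E_\Gamma$ denote expectation over a centred Gaussian field $\zeta$ whose $n$ components are independent with covariance $\Gamma$. We write $\theta_\zeta F(\vp)=\theta F(\vp)=F(\vp+\zeta)$. The symbol $\nabla^p$ stands for any product of $p$ differences $\nabla^ef_x=f_{x+e}-f_x$, with $e\in\{\pm e_1,\dots,\pm e_d\}$.

\begin{definition}\label{def:cov}
A covariance $\Gamma(x,y)=\Gamma(x-y)$ on $\Z^d$ is \emph{admissible at scale $j$}, with mass factor $\tilde\chi\in(0,1]$, if it is invariant under lattice automorphisms, vanishes for $|x-y|_\infty\ge\frac12L^{j+1}$, and
\begin{equation}\label{eq:cov}
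\|\nabla^p\Gamma\|_\infty\le C_\Gamma\,\tilde\chi\,L^{-(d-\alpha+p)j}\qquad(p\le4d+2).
\end{equation}
The constant $C_\Gamma$ may depend on $L$. For $j<N$ we also regard $\Gamma$ as a covariance on $\Lambda_N$.
\end{definition}

We use the following finite range decomposition. On $\Z^d$, $(-\Delta)^{-\alpha/2}=\sum_{j\ge1}\Gamma_j$, where $\Gamma_{j+1}$ is admissible at scale $j$ with $\tilde\chi=1$. Moreover \eqref{eq:cov} holds for every $p$, with a constant that may depend on $p$ and $L$ but not on $j$. See \cite[Chapter~3]{BBSbook} for $\alpha=2<d$, and \cite[Section~3]{Sl}, following \cite{Mi}, for $\alpha<2\wedge d$. The factor $\tilde\chi$ accommodates the massive decompositions in the same references. We set
\[
w_j=\sum_{i\le j}\Gamma_i,\qquad C_{>j}=\sum_{i>j}\Gamma_i .
\]
Summation by parts gives $0\le\hat\Gamma_i(p)\le C_{q,L}L^{\alpha i}(1+L^i|p|)^{-q}$ on $[-\pi,\pi]^d$, for every $q$. Hence
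\begin{equation}\label{eq:fourier}
\|w_j\|_{\ell^1}\le C_LL^{\alpha j},\qquad 0\le\hat C_{>j}(p)\le C_{q,L}|p|^{-\alpha}(1+L^j|p|)^{-q}.
\end{equation}

\subsection{Observable fields}

Fix the origin $\o$ and a second point $\x$. The letter $\#$ denotes either of them. Functions of two variables $\sigma_\o,\sigma_\x$ are considered modulo $\sigma_\o^2$ and $\sigma_\x^2$, so that
\[
F=F_\bulk+\sigma_\o F_\o+\sigma_\x F_\x+\sigma_\o\sigma_\x F_\ox .
\]
For $*\in\{\bulk,\o,\x,\ox\}$, let $|*|$ be the corresponding degree in $\sigma$. Given $\lambda=(\lambda_\o,\lambda_\x)$, define the source $f_\lambda$ by $(f_\lambda,\vp)=\sum_\#\lambda_\#\sigma_\#\vp^{(1)}_\#$.

\subsection{Block structure}

Let $\Lambda$ be $\Lambda_N$ or $\Z^d$, with the $\ell^\infty$ distance. The set $\cB_j$ of \emph{$j$-blocks} consists of the translates of $[0,L^j-1]^d$ by $L^j\Z^d$. A \emph{$j$-polymer} $X$ is a finite union of $j$-blocks, and $|X|$ is the number of its blocks. We write $\bar X$ for the smallest $(j+1)$-polymer containing $X$. Two sets \emph{touch} if their distance is at most $1$, and this defines connectedness. The set $\cS_j$ of \emph{small} polymers consists of the connected $X$ with $1\le|X|\le2^d$.

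For a function $I$ of blocks and a function $K$ of connected polymers, let $I^X=\prod_{b\subset X}I(b)$ and
\[
(I\circ K)(\Lambda_N)=\sum_YI^{\Lambda_N\setminus Y}\prod_{X\text{ component of }Y}K(X).
\]
We always take $I(b)=e^{-V(b)}$, where $V=(g,\nu,z)$ denotes the potential
\begin{equation}\label{eq:V}
V(X,\vp)=\sum_{x\in X}\Big(\tfrac14g(\vp_x\cdot\vp_x)^2+\tfrac12\nu\,\vp_x\cdot\vp_x+\tfrac14z\sum_{|e|=1}\nabla^e\vp_x\cdot\nabla^e\vp_x\Big).
\end{equation}
The coordinate $z$ is present only when $\eta=0$. For $\eta>0$, it and its variants below are zero by convention.

\begin{theorem}\label{thm:main}
Let $n\ge1$, $\eta\in[0,2)$ and $d\ge4-2\eta$. Let $L$ be sufficiently large and choose the remaining parameters as in Section~\ref{sec:par}. Then, for every $j<N$ and every covariance $\Gamma$ admissible at scale $j$, a controlled RG map exists in the sense of Definition~\ref{def:main}. The map is also defined on $\Z^d$, where it obeys the same estimates.
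\end{theorem}

We often drop the label $j$ and write $+$ for $j+1$. The parameters in the next definition are listed in Section~\ref{sec:par}. The domain $\cD_j$, the Banach space $\cK_j$ and the norms are defined in Section~\ref{sec:spaces}. The norm on $\cK_j$ includes Gaussian decay in the size of the field.

\begin{definition}\label{def:main}
A \emph{controlled RG map} at scale $j$ is an analytic map
\[
(V,K,\lambda)\longmapsto(\delta u,\delta q,\lambda_+,V_+,K_+),\qquad V\in\cD_j,\quad \|K\|_j<r,\quad|\lambda_\#|<2,
\]
with $K\in\cK_j$ and $K_+\in\cK_{j+1}$, which has the following properties. On $\Lambda_N$,
\begin{equation}\label{eq:id}
\E_\Gamma\theta\big[e^{(f_\lambda,\vp)}(I\circ K)(\Lambda_N)\big]=e^{-\delta uL^{dN}+\delta q\,\sigma_\o\sigma_\x+(f_{\lambda_+},\vp)}(I_+\circ K_+)(\Lambda_N).
\end{equation}
There are maps $V^Q$ and $\cL_V$, linear in $K_\bulk$ and $K$ respectively, such that
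\begin{gather}
V_+=V+\big(0,(n+2)g\Gamma(0),0\big)-V^Q,\qquad\|V^Q\|_j\lesssim\|K_\bulk\|_j,\label{eq:Vplus}\\
K_+=\cL_VK+\cR,\qquad\|\cL_VK\|_+\lesssim L^{-\kc}\|K\|_j,\label{eq:contr}\\
\|\cR\|_+=O(\bar\ep_j+\|K\|_j^2),\qquad\|\cR_\bulk\|_+=O(\bar\ep_j^{\,2}+\|K_\bulk\|_j^2),\label{eq:rem}\\
|\lambda_+-\lambda|\lesssim\one_{j<j_\ox}\frac{\|K\|_j}{\ks_jh_j},\qquad|\delta q-\lambda_\o\lambda_\x\Gamma(\o,\x)|\lesssim\one_{j\ge j_\ox}\frac{\|K\|_j}{\ks_j^2}.\label{eq:obs}
\end{gather}
The map is continuous in $\Gamma$ and sends real data to real data. It respects the graded structure, meaning that it commutes with setting $\sigma_\o$ or $\sigma_\x$ to zero.
\end{definition}

\begin{remark}
(i) Cauchy's inequality turns \eqref{eq:Vplus}--\eqref{eq:obs} into bounds on derivatives of all orders.

(ii) Definition~\ref{def:main} is the counterpart of the definition in \cite{P1} for different coordinates and norms. We do not assert the literal inequalities of \cite{P1}, whose exponents are only defined when $\eta<1/2$. Accuracy to third order in the coupling constant is recovered in Proposition~\ref{prop:second}. For $d>d_{c,u}$ our error bounds decay more slowly in $j$ than those of \cite{P1}, but the applications do not need the faster rate.

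(iii) The range cannot be enlarged if the flow is to approach the Gaussian fixed point, since $|\vp|^4$ is relevant for $d<2\alpha$; see \cite{BMS,Sl}.
\end{remark}

\subsection{Critical point and critical window}

Given constants $c_1,c_2>0$, define
\[
(\mathsf b_N,\mathsf w_N)=\begin{cases}\big(c_1N^{1/4}L^{-dN/4},\ c_2N^{\frac{n-4}{2(n+8)}}L^{-dN/2}\big)&(d=2\alpha),\\[2pt]\big(c_1L^{-dN/4},\ c_2L^{-dN/2}\big)&(d>2\alpha).\end{cases}
\]
Let $\mathsf B=(n+8)|S^{d-1}|(2\pi)^{-d}$. We represent points of $\Lambda_N$ in $[-L^N/2,L^N/2]^d$. Recall that $(-\Delta)^{-\alpha/2}(\o,\x)\sim c_{d,\alpha}|\x|^{-(d-\alpha)}$ on $\Z^d$, with $c_{d,\alpha}>0$. This is classical for $\alpha=2$ and is \cite[Theorem~2.4]{BC} otherwise.

\begin{theorem}\label{thm:window}
Let $n\ge1$, $\eta\in[0,2)$ and $d\ge4-2\eta$. Let $L$ be sufficiently large and $g>0$ sufficiently small. There exist $\nu_c=O(g)$, $c_1,c_2>0$ and $\mathsf c=1+O(g)$, with $\mathsf c=1$ if $\eta>0$, such that the following hold, uniformly for $s$ in compact subsets of $\R$.
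\begin{enumerate}
\item[(i)] The limit $\mathbb C_\x=\lim_{N\to\infty}\langle\vp^{(1)}_\o\vp^{(1)}_\x\rangle_{g,\nu_c,N}$ exists, and $\mathbb C_\x\sim\mathsf c\,c_{d,\alpha}|\x|^{-(d-2+\eta)}$ as $|\x|\to\infty$.
\item[(ii)] As $|\x|\to\infty$, uniformly in $N$ with $\x\in\Lambda_N$,
\[
\langle\vp^{(1)}_\o\vp^{(1)}_\x\rangle_{g,\nu_c+s\mathsf w_N,N}\sim\mathbb C_\x+\tfrac1n\E|Y_s|^2\,\mathsf b_N^2 .
\]
\item[(iii)] Let $a\in\R^n$, and let $f\in C^\infty(\mathbb T^d;\R^n)$ have mean zero. Let $f_N$ be $f(L^{-N}\cdot)$ minus its average over $\Lambda_N$, and $F_N=L^{-dN}(\mathsf b_N^{-1}a+L^{(d-\alpha)N/2}f_N)$. Then
\[
\lim_{N\to\infty}\langle e^{(\vp,F_N)}\rangle_{g,\nu_c+s\mathsf w_N,N}=\E[e^{a\cdot Y_s}]\,\exp\big(\tfrac{\mathsf c}2(f,(-\Delta)^{-\alpha/2}f)\big).
\]
\end{enumerate}
Moreover $c_1=\mathsf c^{1/2}(\mathsf B\log L)^{1/4}$ if $d=2\alpha$, and $c_1=g^{-1/4}(1+O(g^{1/2}))$ if $d>2\alpha$.
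\end{theorem}

Thus the constant mode has the quartic law $Y_s$, and the other modes converge to an independent fractional Gaussian field. Those modes are negligible on the scale $\mathsf b_N$, so (iii) implies the conjecture of \cite{P2}. We do not treat free boundary conditions, or the infinite-volume limit at fixed $\nu>\nu_c$.

\subsection{Overview of the proof}

When $d>2\alpha$, the quartic term is irrelevant at the scale $\ell_j$ of the fluctuation field, but its coefficient must still be followed. In \cite{P1} this is done by making $K$ smaller still, which requires a number of gradient couplings that grows with $d$.

We instead measure the \emph{value} of the field at the scale $h_j$, where $|\vp|^4$ is marginal in every dimension. We measure its \emph{derivatives} at a scale $k_j$ that decays almost as fast as $\ell_j$. The fluctuation field then has the small size $\ep_j=\ell_j/k_j$.

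Apart from \eqref{eq:V} and constants, the only bulk terms that can fail to contract have the form $\vp\cdot\nabla^p\vp$. In Section~\ref{sec:loc} we write them, up to terms already accounted for, as bounded fluxes of $\vp\cdot\vp$ between blocks. These fluxes cancel exactly in the map defined in Section~\ref{sec:map}.

Sections~\ref{sec:stab}--\ref{sec:rem} prove Theorem~\ref{thm:main}. Section~\ref{sec:second} expands the map to second order, as is needed when $d=2\alpha$. Sections~\ref{sec:flow} and \ref{sec:final} prove Theorem~\ref{thm:window}.

\subsection{Relation to earlier works}

The closest works are \cite{P1,P2}. From \cite{P1} we take the formulation of the problem and the decaying factor in the large field regulator. For $d\ge4$, $\eta<1/2$ and $s=0$, parts (i) and (ii) of Theorem~\ref{thm:window}, and the two marginals in (iii), are due to \cite{P2}. For related results on the Ising model by other methods, see \cite{CS,LPS}.

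Several other ingredients are borrowed.
\begin{itemize}
\item The expansion in Section~\ref{sec:map} and the geometric inequality \eqref{eq:geom} come from Brydges' lectures \cite{Br}. The observable ring, the coalescence scale and the use of a second, small-field norm follow \cite{BS5}.
\item Analyticity in the field at the scale $g^{-1/4}$ goes back to Gaw\k{e}dzki and Kupiainen \cite{GK}. Wick ordering by the whole remaining covariance is used in \cite{BMS}.
\item Regulators built from the Dirichlet energy come from gradient models \cite{Br,ABKM}. The idea of letting their strength grow by summable increments is from \cite{ABKM}.
\item Absorbing a source by a Gaussian shift at each scale is as in \cite{BPR}. The identity in the proof of Lemma~\ref{lem:lambda} is that of Lohmann, Slade and Wallace \cite{LSW}.
\end{itemize}
The new ingredients are the norm with separate scales for the field and its derivatives, and the localisation adapted to it. No estimate from \cite{BS5,P1,P2} is used.

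\subsection{Notation and choice of parameters}\label{sec:par}

The constants in $\lesssim$ and $\asymp$, and those denoted $C$, depend only on $(d,n,\eta)$. Constants in $O(\cdot)$ may also depend on $L$, $C_\Gamma$ and the large set parameter $A$. None depends on $j$, $N$, $\x$ or $\tg_j$. We choose $L$ large, then $A$ large, and then $r$ and $\tg_0$ small.

Let $p_\Phi=d+1$. Let $\kc=\frac14\min\{1,\eta\}$ if $\eta>0$ and $\kc=\frac14$ if $\eta=0$, and put
\[
\delta=\min\{(d-2\alpha)/4,\ \kc/10\}.
\]
Thus $\delta=0$ exactly when $d=2\alpha$. Let $(\tg_j)$ be any positive sequence with $\frac12\tg_j\le\tg_{j+1}\le\tg_j$. Define
\[
\ell_j=L^{-\frac{d-\alpha}2j},\quad h_j=\tg_j^{-1/4}L^{-\frac d4j},\quad\ep_j=\tg_j^{1/4}L^{-\delta j},\quad k_j=\ell_j/\ep_j,\quad\bar\ep_j=\tilde\chi^{1/2}\ep_j .
\]
Then $k_j\le h_j$, with equality if $d=2\alpha$, and
\begin{equation}\label{eq:ratios}
L^{-d/4}\le h_+/h\le2L^{-d/4},\qquad k_+/k\le2L^{-\frac{d-\alpha}2+\delta}\le2L^{-d/4}.
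\end{equation}
If $\delta>0$, then $\sum_{i\ge j}\ep_i^2\le2\ep_j^2$. For the observables, let
\[
j_\ox=\min\{j\ge0:\dist(\o,\x)\le(2^d+2)L^j\},\qquad\ks_j=\ell_{j\wedge j_\ox}^{-1}2^{(j-j_\ox)_+}\le\ell_j^{-1}.
\]
Everything below also applies with a single marked point, in which case $j_\ox=\infty$.

\section{Polymer activities and effective potentials}\label{sec:spaces}

\subsection{Seminorms and regulators}

For $\vp:\Lambda\to\mathbb C^n$, let $|\nabla^p\vp|_S$ be the maximum of $|\nabla^p\vp_x|$ over $x\in S$ and all directions. Set
\[
[\vp]^{(q)}_{j,S}=\max_{q\le p\le p_\Phi}L^{jp}|\nabla^p\vp|_S,\qquad\|\vp\|_{j,S}=\max\big\{h_j^{-1}|\nabla^0\vp|_S,\ k_j^{-1}[\vp]^{(1)}_{j,S}\big\}.
\]
By \eqref{eq:ratios},
\begin{equation}\label{eq:mono}
\|\vp\|_{j,S}\le2L^{-d/4}\|\vp\|_{+,S},\qquad\|\vp\|_{j,S}\le k_j^{-1}[\vp]^{(0)}_{j,S}.
\end{equation}

For a $j$-polymer $X$, let $X^\diamond=\{x:\dist(x,X)\le L^j/4\}$. For $b\in\cB_j$, let $b^\square$ be the cube of $2(2^d+p_\Phi)+1$ blocks per side centred at $b$. As $L$ is large, $b^\square\subset(\overline{b'})^\diamond$ for every block $b'\subset b^\square$.

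For real $\vp$, let $\cE(S,\vp)$ be the sum of $|\vp_x-\vp_y|^2$ over nearest-neighbour edges contained in $S$. Let
\[
S_j(b,\vp)=\ell_j^{-1}[\vp]^{(2)}_{j,b^\diamond},\qquad W_j(X,\vp)=L^{-dj}h_j^{-2}\sum_{x\in X}|\vp_x|^2,\qquad\kappa_j=\one_{d>2\alpha}L^{\eta j}\sum_{i\le j}\ep_i^2 .
\]
Note that $\kappa_j\le2\ep_0^2L^{\eta j}$ and $W_+\le L^{-d/2}W_j$. The \emph{regulators} are
\[
\tilde G_j(X,\vp)=\exp\Big(\kappa_j\cE(X^\diamond,\vp)+\ep_0^2\sum_{b\subset X}S_j(b,\vp)^2\Big),\qquad G_j=\tilde G_je^{-W_j}.
\]

\subsection{Spaces of $K$ and $V$}

An element of $\cK_j$ is a family $K(X,\vp,\sigma)$, indexed by connected $j$-polymers, with the following properties.
\begin{itemize}
\item[(K1)] $K(X)$ depends only on the field in $X^\diamond$. It is holomorphic on the set of $\vp+\psi$ with $\vp$ real and $\|\psi\|_{j,X^\diamond}<1$.
\item[(K2)] $K(X)$ does not depend on $\sigma_\#$ unless $\dist(\#,X)\le L^j$.
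\item[(K3)] $K_\bulk$ is $O(n)$-invariant, and is covariant under the lattice automorphisms that preserve $\cB_j$. If $\mathsf R\in O(n)$ multiplies the first basis vector by $\pm1$, then $K$ is invariant under $(\vp,\sigma)\mapsto(\mathsf R\vp,\pm\sigma)$.
\item[(K4)] The following norm is finite:
\[
\|K\|_j=\sum_*\ks_j^{|*|}\sup_X\ \sup_{\vp\text{ real}}\ \sup_{\|\psi\|_{j,X^\diamond}<1}\frac{A^{|X|}|K_*(X,\vp+\psi)|}{G_j(X,\vp)} .
\]
\end{itemize}
By (K2), $K_\ox$ vanishes on small polymers when $j<j_\ox$.

For complex $V=(g,\nu,z)$, let $V^{(2)}=(0,\nu,z)$ and
\[
\|V\|_j=\max\{|g|/\tg_j,\ |\nu|L^{dj}h_j^2,\ |z|\ep_j^{-2}\},\qquad\cD_j(t)=\{|g-\tg_j|<\tfrac t2\tg_j,\ \|V^{(2)}\|_j<tL^{-d}\}.
\]
We write $\cD_j=\cD_j(1)$. The weights are chosen so that $|V(b,\vp)|\lesssim\|V\|_j(1+\|\vp\|_{j,b})^4$.

\section{Localisation}\label{sec:loc}

Let $(P(X))_{X\in\cS}$ be polynomials that satisfy (K2) and (K3) and depend only on the field within distance $L^j$ of $X$. Assume that $P_\bulk$ has degree at most $4$, that $P_\ox$ is constant, and that $P_\#$ is linear and vanishes if $j\ge j_\ox$. Assume also that $\ks^{|*|}|P_*(X,\psi)|\le\kp$ whenever $\|\psi\|_{j,X^\diamond}<1$.

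\begin{lemma}\label{lem:loc}
There are polynomials $Q(b)$, $R(b)$ and $J(X,b)$ in the field on $b^\square$, where $J(X,b)=0$ unless $X\in\cS$ and $X\subset b^\square$, such that
\begin{equation}\label{eq:J}
\sum_XJ(X,b)=0,\qquad P(X)=\sum_bJ(X,b)+\one_{X\in\cB}\big(Q(X)+R(X)\big).
\end{equation}
They depend linearly on $P$, degree by degree, and inherit its symmetries. Moreover:
\begin{enumerate}
\item[(i)] $Q(b)=V^Q(b)+u^Q+\sum_\#\one_{\#\in b}\lambda^Q_\#\sigma_\#\vp^{(1)}_\#+\one_{\o\in b}\,q^Q\sigma_\o\sigma_\x$, where $V^Q$ has the form \eqref{eq:V}, and $\|V^Q\|_j$, $|u^Q|$, $\ks h|\lambda^Q_\#|$, $\ks^2|q^Q|$ are all $\lesssim\kp$.
\item[(ii)] $\ks^{|*|}|J_*(X,b,\vp)|\lesssim\kp(1+\|\vp\|_{j,b^\square})^4$.
\item[(iii)] $R_\ox=0$, $R_\#(b)=0$ unless $\#\in b$, and
\[
L^d|R_\bulk(b,\vp)|+\ks_+|R_\#(b,\vp)|\lesssim L^{-\kc}\kp(1+\|\vp\|_{+,b^\square})^4 .
\]
\end{enumerate}
\end{lemma}

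\begin{proof}
All seminorms are taken on $b^\square$. Let $\vp^{[q]}$ be $\vp$ minus its lattice Taylor polynomial of degree less than $q$. By Lemma~\ref{lem:sob}(i),
\begin{equation}\label{eq:tay}
\|\vp^{[q]}\|_j\lesssim(k_+/k)L^{-q}\|\vp\|_+\qquad(q=1,2).
\end{equation}
Iterating $\nabla^e(ff')=f\nabla^ef'+f'\nabla^ef+\nabla^ef\,\nabla^ef'$ gives, at every scale $i$,
\begin{equation}\label{eq:leib}
[\vp\cdot\vp]^{(1)}_i\lesssim h_ik_i\|\vp\|_i^2 .
\end{equation}

\emph{Collecting on blocks.} In the bulk, put $P(X,b)=\one_{b\subset X}P(X)/|X|$. For the other components put $P_\#(X,b)=\one_{\#\in b}P_\#(X)$ and $P_\ox(X,b)=\one_{\o\in b}P_\ox(X)$. Define
\[
P'(b)=\sum_XP(X,b),\qquad J^0(X,b)=P(X,b)-\one_{X=b}P'(b).
\]
Then \eqref{eq:J} and (ii) hold with $J^0$ and $P'$ in place of $J$ and $Q+R$. The polynomials $P'_\bulk(b)$ are translates of each other, and are invariant under $O(n)$ and the symmetries of the cube $b$. We now split $P'$ by degree. Its constant terms go into $Q$.

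\emph{Linear terms.} On constant fields, $P'_\#$ equals $\lambda^Q_\#\vp^{(1)}_\#$ for some $|\lambda_\#^Q|\lesssim\kp/(\ks h)$. The difference $R_\#$ depends only on $\vp^{[1]}$. By \eqref{eq:tay}, $\ks_+|R_\#|\lesssim\kp L^{\delta-1}\|\vp\|_+$.

\emph{Quartic terms.} Choose $g^Q$ so that the quartic parts of $P'_\bulk$ and $V^Q$ agree on constants. Then $|g^Q|\lesssim\kp\tg$. The difference vanishes on constants, so by polarisation it is
\[
\lesssim\kp\|\vp\|_j^3\|\vp^{[1]}\|_j\lesssim\kp L^{-d-1}\|\vp\|_+^4 .
\]

\emph{Quadratic terms.} The quadratic part of $P'_\bulk(b)$ is $\sum_{x,y}q_{xy}\vp_x\cdot\vp_y$ for a symmetric kernel $q$. For scalar $f$, let $\varrho(f)=\sum_{x,y}q_{xy}f_y$. Since $\|1\|_j=h^{-1}$, polarisation gives
\begin{equation}\label{eq:rho}
|\varrho(f)|\lesssim\kp h^{-1}\|f\|_j\le\kp(hk)^{-1}[f]^{(0)}_j,\qquad|\varrho(1)|\lesssim\kp h^{-2}.
\end{equation}
We write
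\[
\sum_{x,y}q_{xy}\vp_x\cdot\vp_y=\varrho(\vp\cdot\vp)+T(\vp),\qquad T(\vp)=-\tfrac12\sum_{x,y}q_{xy}(\vp_x-\vp_y)\cdot(\vp_x-\vp_y).
\]
By \eqref{eq:leib} and \eqref{eq:rho}, both terms are $\lesssim\kp\|\vp\|_j^2$.

Since $T(\vp)=T(\vp^{[1]})$, we have $|T(\vp)|\lesssim\kp L^{-d-\eta+2\delta}\|\vp\|_+^2$. If $\eta>0$, we put $T$ into $R$. If $\eta=0$, cubic symmetry shows that on affine fields $T$ agrees with the $z$-term of \eqref{eq:V}, with a coefficient $|z^Q|\lesssim\kp\ep^2$. The difference is invariant under constant shifts and vanishes on affine fields. It is therefore $\lesssim\kp L^{-d-1+2\delta}\|\vp\|_+^2$ by \eqref{eq:tay}, and we put it into $R$.

It remains to treat $\varrho(\vp\cdot\vp)$. Let $\av_{b}$ denote the average over $b$, and let $b_v=b+L^jv$ for $v\in\{-p_\Phi,\dots,p_\Phi\}^d$. On polynomials in $x/L^j$ of degree less than $p_\Phi$, with the origin in $b$, the map $f\mapsto(v\mapsto\av_{b_v}f)$ is unitriangular with bounded entries. Hence there are $|c_v|\lesssim\kp/(hk)$ such that
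\[
\varrho'=\varrho-\sum_vc_v\av_{b_v}
\]
vanishes on these polynomials. Take the solution of least $\ell^2$ norm. It is linear in $\varrho$, and satisfies $c_v=c_{-v}$ by symmetry. Also $\sum_vc_v=\varrho(1)$. Define the flux $\mathsf F(b,b_v)=c_v(\av_{b_v}-\av_b)(\vp\cdot\vp)$. Then
\[
\varrho(\vp\cdot\vp)=\varrho(1)\av_b(\vp\cdot\vp)+\varrho'(\vp\cdot\vp)+\sum_{b'}\mathsf F(b,b').
\]
The first term defines $\nu^Q$, and is bounded by \eqref{eq:rho}. The second goes into $R$: by Lemma~\ref{lem:sob}(i) and \eqref{eq:leib} at scale $j+1$, it is
\[
\lesssim\kp(hk)^{-1}[\vp\cdot\vp]^{(p_\Phi)}_j\lesssim\kp L^{-p_\Phi}\|\vp\|_+^2 .
\]
Finally, $\mathsf F$ is antisymmetric, and $|\mathsf F|\lesssim\kp\|\vp\|_j^2$ by \eqref{eq:leib}. For blocks $b',b$, set
\[
J^1(b',b)=\tfrac12\mathsf F(b',b)+\tfrac12\one_{b'=b}\sum_{b''}\mathsf F(b,b'').
\]
Then $\sum_{b'}J^1(b',b)=0$ and $\sum_bJ^1(b',b)=\sum_b\mathsf F(b',b)$. Thus $J=J^0+J^1$ has the required properties.
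\end{proof}

\section{RG map}\label{sec:map}

Let $(V,K,\lambda)$ be in the domain of Definition~\ref{def:main}. For $X\in\cS$, let $P(X)$ be the Taylor polynomial of $K(X)/I^X$ at $\vp=0$, truncated as in Section~\ref{sec:loc}. Put $P(X)=0$ for other $X$. We have $G_j(X,0)=1$, and $|1/I^X|\lesssim1$ on the unit ball. By Cauchy's inequality, on this ball,
\begin{equation}\label{eq:P}
\ks^{|*|}|P_*(X)|\lesssim A^{-|X|}\|K\|_j .
\end{equation}
Apply Lemma~\ref{lem:loc} with $\kp=CA^{-1}\|K\|_j$, and write
\[
\E_\Gamma\theta V(b)-Q(b)=V_+(b)+u(b),\qquad\tilde I(b)=e^{-V_+(b)-u(b)} .
\]
Here $u(b)$ collects the constant and observable terms, and is extended additively to polymers. Let
\[
\delta u=L^{-dj}u_\bulk(b),\qquad\lambda_+=\lambda+\lambda^Q,\qquad\delta q=\lambda_\o\lambda_\x\Gamma(\o,\x)+q^Q .
\]
Then \eqref{eq:Vplus} and \eqref{eq:obs} follow from Lemma~\ref{lem:loc}(i).

To define $K_+$, we treat $\sigma_\#$ as complex numbers with $|\sigma_\#|\le\ks_j$, and reduce modulo $\sigma_\o^2,\sigma_\x^2$ at the end. Put $\hat\zeta=\zeta+\Gamma f_\lambda$. An \emph{object} $a$ has a support $X_a$, a tag $T_a\supset X_a$ and a weight $F_a$. There are three types:
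\[
\begin{array}{clccl}
\text{type}&a&X_a&T_a&F_a\\\hline
1&b\in\cB&b&b&\theta_{\hat\zeta}I(b)-\tilde I(b)\\
2&X\text{ connected}&X&X&\theta_{\hat\zeta}K(X)-\tilde I^X\sum_bJ(X,b)\\
3&(X,b),\ X\in\cS,\ X\subset b^\square&X&b^\square&\tilde I^XJ(X,b)
\end{array}
\]
A \emph{configuration} $\omega$ is a set of objects with disjoint supports, in which no two supports of types 2 or 3 touch. Write $\omega\to U$ if $U=\bigcup_{a\in\omega}\bar T_a$, and let $X_\omega=\bigcup_{a\in\omega}X_a$. Define
\begin{equation}\label{eq:Kplus}
K_+(U)=e^{u(U)}\sum_{\omega\to U}\tilde I^{U\setminus X_\omega}\,\E_\Gamma\prod_{a\in\omega}F_a .
\end{equation}
The integrals converge locally uniformly, by Section~\ref{sec:stab}.

\begin{lemma}\label{lem:alg}
The identity \eqref{eq:id} holds, and $K_+$ satisfies (K1)--(K3). The configurations consisting of a single object of type 3 sum to zero in \eqref{eq:Kplus}.
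\end{lemma}

\begin{proof}
By a Gaussian shift, first for real $\lambda_\#\sigma_\#$ and then by analyticity, the left side of \eqref{eq:id} equals
\[
e^{(f_\lambda,\vp)+\frac12(f_\lambda,\Gamma f_\lambda)}\,\E_\Gamma\theta_{\hat\zeta}(I\circ K)(\Lambda_N).
\]
Each $\theta_{\hat\zeta}I(b)$ is $\tilde I(b)$ plus a weight of type 1. Each $\theta_{\hat\zeta}K(X)$ is a sum of weights of types 2 and 3. Expanding and grouping by $U$ gives
\[
\E_\Gamma\theta_{\hat\zeta}(I\circ K)(\Lambda_N)=e^{-u(\Lambda_N)}\sum_UI_+^{\Lambda_N\setminus U}K_+(U).
\]
Tags are connected, and $F_a$ depends only on fields within distance $CL^j$ of $X_a$. Distinct components of $U$ are more than $L^{j+1}$ apart. By the range of $\Gamma$, \eqref{eq:Kplus} therefore factorises over components, which proves \eqref{eq:id}.

Properties (K1) and (K3) are inherited from the weights. For (K2), note that $\Gamma(\#,\cdot)$ vanishes on $U^\diamond$ if $\dist(\#,U)>L^{j+1}$, and that all other dependence on $\sigma_\#$ occurs within distance $CL^j$ of $\#$. Finally, the single objects $(X,b)$ with a given $b$ share the same $U$, and contribute $e^{u(U)}\tilde I^U\sum_XJ(X,b)=0$.
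\end{proof}

The construction preserves reality and the graded structure. It is also local, in the following sense.

\begin{lemma}\label{lem:local}
Iterate the map on $\Lambda_N$ and on $\Z^d$, starting from $K_0=0$ and the same $V_0,\lambda_0$. Then $V_j$, $\lambda_j$ and $q_j=\sum_{i\le j}\delta q_i$ agree in the two volumes for $j\le N$.
\end{lemma}

\begin{proof}
The coupling constants at scale $j+1$ use $K_j$ only on small polymers. In addition to these, $K_{j+1}(U)$ uses only $K_j(X)$ for $X\subset U$ and the covariance near $U$. By induction, the two activities agree on connected polymers that lift to sets of diameter at most $L^N/4$ in $\Z^d$, the lift being taken near $\#$ for an observable component. For $j<N$ these include all small polymers.
\end{proof}

\section{Stability analysis}\label{sec:stab}

Fix a $(j+1)$-polymer $U$ and a real field $\vp$, and let $\tau=\bar\ep+\|K\|_j$. For a function $F$ of $(\vp,\zeta,\sigma)$, let
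\[
|F|_\vp=\sup\{|F(\vp+\psi,\zeta,\sigma)|:\|\psi\|_{+,U^\diamond}<1,\ |\sigma_\#|\le\ks_j\}.
\]
For $B\in\cB_+$, put $\|\zeta\|_B=(\tilde\chi^{1/2}\ell_j)^{-1}[\zeta]^{(0)}_{j,B^\diamond}$. By \eqref{eq:cov}, \eqref{eq:mono} and $\ks_j\le\ell_j^{-1}$,
\begin{equation}\label{eq:small}
\|\zeta\|_{j,B^\diamond}\le\bar\ep\|\zeta\|_B,\qquad\|\Gamma f_\lambda\|_{+,\Lambda}=O(\bar\ep).
\end{equation}
Let $c_0$ be the $L$-independent constant of Lemma~\ref{lem:sob}(iii). With $c_L$ as in the next lemma, define
\begin{gather*}
\Omega(b)=\exp\Big(L^{-d}\big(\tfrac12c_0\|\vp\|^2_{+,\bar b^\diamond}+\tfrac14c_L\|\zeta\|_{\bar b}^2\big)\Big),\qquad\hat H(b)=e^{-2W_+(b,\vp)}\Omega(b),\\
\hat G(X)=\hat H^X\sup_{t\in[0,1]}\tilde G_j(X,\vp+t\zeta),\qquad\Xi(U)=G_+(U,\vp)\exp\Big(-\tfrac12c_0\sum_{B\subset U}\|\vp\|^2_{+,B^\diamond}\Big).
\end{gather*}
The next lemma is proved in Appendix~\ref{app:super}.

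\begin{lemma}\label{lem:super}
There is $c_L>0$, depending only on $(d,n,\eta,L,C_\Gamma)$, such that
\[
\E_\Gamma\exp\Big(c_L\sum_{B\subset U}\|\zeta\|_B^2\Big)\le2^{|U|}.
\]
For $j$-polymers $X_i\subset U$, no two of which touch, and for every real $\zeta$,
\[
\hat H^{U\setminus\bigcup_iX_i}\prod_i\hat G(X_i)\le\Xi(U)\exp\Big(\tfrac12c_L\sum_{B\subset U}\|\zeta\|_B^2\Big).
\]
\end{lemma}

\begin{lemma}\label{lem:stab}
For $t,t'\in[0,1]$, let $I_{t'}(b)=\exp(-(1-t')V(b)-t'(V_++u)(b))$. Then
\[
|\theta_{t\hat\zeta}I_{t'}(b)|_\vp\le e^{CL^{-d}}\hat H(b)\Omega(b)^{-1/2},\qquad G_j(X,\vp+t\zeta)\le\hat G(X)(\Omega^X)^{-1/2}.
\]
\end{lemma}

\begin{proof}
We have $|(\E_\Gamma\theta V-V)(b,\vp)|\le O(\bar\ep^2)(1+\|\vp\|_{j,b})^2$. By Lemma~\ref{lem:loc}(i), it follows that $V_+\in\cD_j(3/2)$ and $|u(b,\vp)|\le O(\tau)(1+\|\vp\|_{j,b})$.

At a site $x\in b$ the argument of the potential is $h_+(y+y')$, where $y=(\vp+t\zeta)_x/h_+$ is real and $|y'|\le2$. Also $\tg h_+^4L^{d(j+1)}\in[1,2]$ and $|\nu|h_+^2L^{d(j+1)}\le1$. So the real part of the $g$- and $\nu$-terms at $x$, multiplied by $L^{d(j+1)}$, is at least
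\[
\tfrac1{16}|y|^4-C(1+|y|^3)\ge4|y|^2-C\ge2|\vp_x/h_+|^2-4|\zeta_x/h_+|^2-C .
\]
By \eqref{eq:mono} and \eqref{eq:small}, the $z$-term on $b$ is $\lesssim L^{-d}(1+L^{-d/2}\|\vp\|^2_{+,b}+\ep^2\|\zeta\|_{\bar b}^2)$. The first bound follows for large $L$ and small $\tau$ and $\ep$. The second follows from $W_j(b,\vp+t\zeta)\ge2W_+(b,\vp)-\ep^2\|\zeta\|^2_{\bar b}$.
\end{proof}

The spare factor $\Omega(b)^{-1/2}$ absorbs any fixed polynomial in $\|\vp\|_{+,\bar b^\diamond}$ and $\|\zeta\|_{\bar b}$, at the cost of a factor $O(1)$. We write
\[
F=O_b(t)\ \text{ if }\ |F|_\vp\le O(t)\hat H(b),\qquad F=O_X(t)\ \text{ if }\ |F|_\vp\le O(t)A^{-|X|}\hat G(X).
\]

To sum over configurations we use \cite[Lemmas~6.14--6.15]{Br}. There is $\xi=\xi(d)\in(0,1]$ such that, for $L\ge2^d+1$,
\begin{equation}\label{eq:geom}
|X|\ge(1+\xi)|\bar X|\qquad\text{for connected }X\notin\cS .
\end{equation}

\begin{lemma}\label{lem:sum}
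Consider a set of configurations $\omega\to U$. For each of them take a product with one factor per object $a$, which is $O_b(t_a)$ for type 1 and $O_X(t_a)$ otherwise, and with one factor bounded by $e^{CL^{-d}}\hat H(b)$ for each $b\subset U\setminus X_\omega$. Then the sum of the expectations of these products has $|\cdot|_\vp$ at most
\[
A^{-(1+\xi/2)|U|}\,\Xi(U)\max_\omega\prod_{a\in\omega}O(t_a).
\]
\end{lemma}

\begin{proof}
Either $|\bar T_a|\le2^d$ or \eqref{eq:geom} applies to $X_a=T_a$. In both cases $|X_a|\ge(1+\xi)|\bar T_a|-2^{d+1}$. Also $\sum_a|\bar T_a|\ge|U|$. By Lemma~\ref{lem:super}, each term is at most $C^{|U|}A^{-(1+\xi)|U|}\Xi(U)\prod_aO(t_a)$.

A configuration is determined by the unions of the supports of each type, together with a bounded number of choices for each component of type 3. So there are at most $C^{L^d|U|}$ terms, and it suffices to take $A$ large.
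\end{proof}

\section{RG map estimates--Part I, contraction}

Define, with $X$ ranging over connected polymers,
\begin{equation}\label{eq:L}
\cL_VK(U)=\sum_{X:\bar X=U}I^{U\setminus X}\big(K(X)-I^XP(X)\big)+\sum_{b:\bar b=U}I^UR(b).
\end{equation}

\begin{proposition}\label{prop:contr}
$\|\cL_VK\|_+\lesssim L^{-\kc}\|K\|_j$.
\end{proposition}

\begin{proof}
Let $\|K\|_j=1$, and use Lemmas~\ref{lem:super} and \ref{lem:stab} with $\zeta=0$. The ratio $\Xi/G_+$ absorbs powers of $\|\vp\|_{+,U^\diamond}$ with $L$-independent constants. The second sum in \eqref{eq:L} is then bounded by Lemma~\ref{lem:loc}(iii).

By \eqref{eq:geom} and $(\ks_+/\ks)^2\le L^d$, the polymers $X\notin\cS$ contribute at most $L^d\sup_U(C^{L^d}A^{-\xi})^{|U|}$ to the norm. This is at most $L^{-1}$ for large $A$.

Let $X\in\cS$ and $F=\ks^{|*|}A^{|X|}(K_*(X)-I^XP_*(X))$. Suppose that $F$ vanishes to order $p\le6$ at $0$. We claim that
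\begin{equation}\label{eq:schwarz}
|F|_\vp\lesssim L^{-pd/4}(1+\|\vp\|_{+,U^\diamond})^{10}\,\hat G(X).
\end{equation}
If $\|\vp\|_{j,X^\diamond}\le\frac12$, then $\hat G(X)\gtrsim1$. Since $|F|\lesssim1$ on the unit ball, the Schwarz lemma gives $|F(\vp+\psi)|\lesssim\|\vp+\psi\|^p_{j,X^\diamond}$. If instead $\|\vp\|_{j,X^\diamond}>\frac12$, then \eqref{eq:P} and Lemma~\ref{lem:stab} give $|F|_\vp\lesssim(1+\|\vp\|_{j,X^\diamond})^4\hat G(X)$, and we multiply by $(2\|\vp\|_{j,X^\diamond})^p\ge1$. In both cases \eqref{eq:mono} yields \eqref{eq:schwarz}.

It remains to multiply $L^{-pd/4}$ by the number of small $X$ that contribute and by the change in the observable weight. Up to constants, the result is as follows.
\[
\begin{array}{lcccc}
\text{component}&p&\text{number of }X&(\ks_+/\ks)^{|*|}&\text{bound on the product}\\\hline
\bulk&6&L^d&1&L^{-d/2}\\
\#,\ j<j_\ox&3&1&L^{(d-\alpha)/2}&L^{-d/4}\\
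\#,\ j\ge j_\ox&1&1&2&L^{-d/4}\\
\ox,\ j\ge j_\ox&2&1&4&L^{-d/2}
\end{array}
\]
The values of $p$ use the parity in (K3). For $j<j_\ox$, no small polymer contributes to the component $\ox$.
\end{proof}

\section{RG map estimates--Part II, remainder}\label{sec:rem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It remains to prove \eqref{eq:rem}, analyticity and continuity. Taylor's formula in the variables $t,t'$ of Lemma~\ref{lem:stab}, together with \eqref{eq:small}, gives
\[
\theta_{\hat\zeta}I(b)=I(b)\big(1-DV(b;\hat\zeta)\big)+O_b(\bar\ep^2),\qquad\tilde I(b)=I(b)\big(1+Q(b)\big)+O_b(\tau^2).
\]
Since $\|\psi+t\Gamma f_\lambda\|_{j,X^\diamond}\le\frac12$, Cauchy's inequality gives
\[
\Big|\frac{d}{dt}K(X,\vp+\psi+t\hat\zeta)\Big|\lesssim\|\hat\zeta\|_{j,X^\diamond}\|K\|_jA^{-|X|}G_j(X,\vp+t\zeta).
\]
Hence $\theta_{\hat\zeta}K(X)=K(X)+O_X(\tau^2)$. Therefore all weights are $O_b(\tau)$ or $O_X(\tau)$, and
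\begin{equation}\label{eq:weights}
F_b=-I(b)\big(Q(b)+DV(b;\hat\zeta)\big)+O_b(\tau^2),\qquad F_X=K(X)-I^X\sum_bJ(X,b)+O_X(\tau^2).
\end{equation}
We also have $|e^{u(U)}-1|_\vp\le O(\tau)2^{|U|}(G_+/\Xi)^{1/2}$.

Say that a term is \emph{negligible} if its $|\cdot|_\vp$ is at most
\begin{equation}\label{eq:negl}
O(\tau^2)A^{-(1+\xi/4)|U|}\big(G_+(U,\vp)\,\Xi(U)\big)^{1/2}.
\end{equation}
By Lemma~\ref{lem:sum}, the configurations with at least two objects have negligible sum in \eqref{eq:Kplus}, provided $r$ and $\ep_0$ are small. Single objects of type 3 cancel.

In the other terms with one object, we drop the errors in \eqref{eq:weights}, replace $e^{u(U)}$ by $1$, and replace $\tilde I$ by $I$ one block at a time. The last step produces at most $L^d|U|$ terms, each with an extra factor $O(\tau)$. All these changes are negligible. Using \eqref{eq:J} and $\E_\Gamma\zeta=0$, what remains is
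\[
\cL_VK(U)-\sum_{b:\bar b=U}I^UDV(b;\Gamma f_\lambda).
\]
The last sum obeys \eqref{eq:negl} with $\bar\ep$ in place of $\tau^2$, and it vanishes at $\sigma=0$. Extracting coefficients in $\sigma$ by Cauchy's inequality, and passing from $\ks$ to $\ks_+$, costs a factor $O(1)$. This proves the first bound in \eqref{eq:rem}. The second is the same argument at $\sigma=0$.

The map is bounded, and each evaluation $K_{+,*}(U,\vp+\psi)$ is analytic in $(V,K,\lambda)$ by dominated convergence. These evaluations determine the norm, so the map is analytic with values in $\cK_+$.

For continuity in $\Gamma$, note that \eqref{eq:negl}, divided by $A^{-|U|}G_+$, tends to zero as $|U|+\|\vp\|_{+,U^\diamond}\to\infty$, uniformly in $\Gamma$. So it suffices to consider finitely many $U$, up to translation, and a compact set of fields. There the integrands are jointly continuous in the field, $\zeta$ and $\Gamma$, and have a majorant bounded in $L^2$ by Lemma~\ref{lem:super}. The claim follows from weak continuity of the Gaussian law in $\Gamma$.
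\end{proof}

We record a consequence. Let $K_0=0$, and at each step use an arbitrary $V_j\in\cD_j$ and $|\lambda_{j,\#}|<2$. Since $\ep_+\ge\frac12L^{-\delta}\ep$ and $2\delta<\kc$, induction with \eqref{eq:contr} and \eqref{eq:rem} gives $C_{\rm RG}=O(1)$ such that
\begin{equation}\label{eq:Kbound}
\|K_j\|_j\le C_{\rm RG}\,\ep_j,\qquad\|K_{j,\bulk}\|_j\le C_{\rm RG}\,\ep_j^2 .
\end{equation}

\section{RG map estimates--Part III, second order}\label{sec:second}

In this section $\sigma=0$ and $\Lambda=\Z^d$. For a constant $\mathsf a\ge1$, put $\rho_j=\mathsf a\ep_j$ and $v_j=\rho_j^4$. Let $K^\circ$ be the Taylor polynomial of $K$ of degree $10$ at $\vp=0$, and let
\[
\|K\|^\circ_j=\sup_XA^{|X|}\sup\{|K(X,\psi)|:\|\psi\|_{j,X^\diamond}<\rho_j\}.
\]

\begin{proposition}\label{prop:second}
There is $C_\circ=O(1)$ such that the following holds if $\mathsf a$ is large and then $\tg_0$ is small. Suppose that $V\in\cD_j$, $\|V^{(2)}\|_j\le\rho^2$, $\|K\|_j<r$ and $\|K\|_j^\circ\le C_\circ v^2$. Then $\|K_+\|^\circ_+\le C_\circ v_+^2$. Moreover, up to an error $O(v^3)$ in $\|\cdot\|^\circ_+$,
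\begin{equation}\label{eq:second}
K_+(U)=\sum_{\bar X=U}\Big(\E_\Gamma\theta K^\circ(X)-\sum_bJ(X,b)\Big)-\sum_{\bar b=U}Q(b)+\frac12\sum_{\overline{b\cup b'}=U}\Cov_\Gamma\big(\theta V(b),\theta V(b')\big),
\end{equation}
where the last sum is over ordered pairs and includes $b=b'$.
\end{proposition}

\begin{proof}
We use Section~\ref{sec:stab} with $\vp=0$, and restrict the supremum in $|\cdot|_0$ to $\|\psi\|_{+,U^\diamond}<\rho_+$. Then $\|\psi+\zeta\|_{j,b^\diamond}\le\rho(1+\|\zeta\|_{\bar b})$, and so $|\theta V(b)|_0\lesssim v(1+\|\zeta\|_{\bar b})^4$. Lemma~\ref{lem:loc}, applied to $P(X,\rho\,\cdot)$, bounds $J,Q,R$ on the ball of radius $\rho$ with $\kp=CA^{-1}\|K\|^\circ$.

The function $K-K^\circ$ vanishes to order $12$. As in \eqref{eq:schwarz}, we use the Schwarz lemma if $\|\psi+\zeta\|_{j,X^\diamond}<1$ and the bound (K4) otherwise. This gives $\theta(K-K^\circ)(X)=O_X(v^3)$. Next we use $|e^{-x}-1+x-\frac12x^2|\le|x|^3\max\{1,|e^{-x}|\}$ and Lemma~\ref{lem:stab}. We obtain $\tilde I(b)=1+O_b(v)$, $u(b)=O(v)$, and
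\begin{align*}
F_b&=-(\theta V-\E_\Gamma\theta V)(b)+\tfrac12\big((\theta V(b))^2-(\E_\Gamma\theta V(b))^2\big)-Q(b)+O_b(v^3),\\
F_X&=\theta K^\circ(X)-\textstyle\sum_bJ(X,b)+O_X(v^3).
\end{align*}
Weights of type 1 are $O_b(v)$ and have expectation $O(v^2)$. The other weights are $O_X(v^2)$. By Lemma~\ref{lem:sum}, only single objects and pairs of type 1 contribute beyond $O(v^3)$. In those terms the non-random factors $\tilde I$ and $e^u$ may be replaced by $1$. This gives \eqref{eq:second}.

The covariance term has norm at most $C_1v^2$, where $C_1=O(1)$ does not depend on $C_\circ$ or $\mathsf a$. Since $\|\zeta\|_{j,B^\diamond}\le\mathsf a^{-1}\rho\|\zeta\|_B$, replacing $\E_\Gamma\theta K^\circ$ by $K^\circ$ costs $O(\mathsf a^{-1})\|K\|^\circ$. By \eqref{eq:J}, the remaining terms equal
\[
\sum_{\bar X=U}\big(K^\circ(X)-P(X)\big)+\sum_{\bar b=U}R(b).
\]
For small $X$, $P(X)$ differs by $O(v^3)$ from the part of $K^\circ(X)$ of degree at most $4$. The counting in Proposition~\ref{prop:contr} therefore bounds this expression by $CL^{-\kc}\|K\|^\circ+O(v^3)$. Since $v_+^2\ge\frac14L^{-8\delta}v^2$ and $8\delta<\kc$, the choice $C_\circ=8L^{8\delta}C_1$ completes the proof.
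\end{proof}

\subsection{Flow equations at the critical dimension}

Now let $d=2\alpha$ and $\Gamma=\Gamma_{j+1}$, so that $k=h$ and $v=\mathsf a^4\tg$. We pass to coupling constants in which the terms linear in $K$ cancel.

For a polynomial $F$ in finitely many field variables, let $F_{xy}=\partial^2F(0)/\partial\vp^{(1)}_x\partial\vp^{(1)}_y$. Let $F_4$ be the coefficient of $t^4$ in the value of $F$ at the constant field $(t,0,\dots,0)$. Define
\[
\pi F=\Big(4F_4,\ \sum_{x,y}F_{xy},\ -\tfrac12\sum_{x,y}(x_1-y_1)^2F_{xy}\Big),
\]
omitting the last entry if $\eta>0$. The map $\pi$ is invariant under translations of $F$, and sends $V(\{0\})$ to $(g,\nu,z)$. For a block $b_0$, put
\[
\Pi_jK=L^{-dj}\sum_{X\supset b_0}|X|^{-1}\pi\E_{C_{>j}}\theta K^\circ(X),\qquad\bar V=\big(g,\bar\nu,z\big),\quad\bar\nu=\nu+(n+2)gC_{>j}(0),
\]
and define
\[
(\mathsf g_j,\mathsf n_j,\mathsf z_j)=\bar V-\Pi_jK,\qquad\mathsf m_j=L^{\alpha j}\mathsf n_j .
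\]

Under $\E_{C_{>j}}$, the tenth moment of $\|\zeta\|_{j,X^\diamond}$ is $O(|X|\ep^{10})$, by Lemma~\ref{lem:sob}(ii). So on any ball of radius at least $\ep$, the operator $\E_{C_{>j}}\theta$ increases the supremum of $K^\circ(X)$ by at most a factor $O(|X|)$. Testing on $1$, $x_1$ and $x_1^2$, and using $\sum_{X\supset b_0}|X|^3A^{-|X|}=O(1)$, we obtain
\begin{equation}\label{eq:Pi}
\|\Pi_jK\|_j=O(\|K\|_j),\qquad|\mathsf g_j-g|+|\mathsf m_j-L^{\alpha j}\bar\nu|+|\mathsf z_j-z|=O(\|K\|_j^\circ).
\end{equation}

\begin{lemma}\label{lem:pt}
Let $\gamma=\frac{n+2}{n+8}$ and $\beta_j=(n+8)\sum_x(C_{>j}(x)^2-C_{>j+1}(x)^2)$. Under the hypotheses of Proposition~\ref{prop:second},
\begin{align}
\mathsf g_+&=\mathsf g-\beta_j\mathsf g^2+a_1\mathsf g\mathsf m+O(v^3),\label{eq:g}\\
L^{-\alpha}\mathsf m_+&=\mathsf m-\gamma\beta_j\mathsf g\mathsf m+a_2\mathsf g^2+a_3\mathsf g\mathsf z+a_4\mathsf m^2+O(v^3),\label{eq:m}\\
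\mathsf z_+&=\mathsf z+a_5\mathsf g^2+a_6\mathsf m\mathsf z+a_7\mathsf m^2+O(v^3).\label{eq:z}
\end{align}
The coefficients $\beta_j$ and $a_i=a_{i,j}$ depend only on the covariances and are $O(1)$. Moreover $\sum_{i<j}\beta_i=\mathsf B\,j\log L+O(1)$.
\end{lemma}

\begin{proof}
Apply $\Pi_{j+1}$ to \eqref{eq:second}. The sum defining $\Pi$ is a density per site, so it is unchanged when terms are regrouped from $X$ to $\bar X$. The $K^\circ$ terms give $\Pi_jK$. The $J$ terms give zero by \eqref{eq:J}. The $Q$ terms give $\bar V_+-\bar V$. Pairs $b,b'$ with disconnected closure have zero covariance. By Wick's formula, the increment of $(\mathsf g,\mathsf n,\mathsf z)$ is therefore, up to the stated errors,
\[
-\frac12\,\pi\sum_y\Big(e^{(\partial_\vp,C_{>j}\partial_{\vp'})}-e^{(\partial_\vp,C_{>j+1}\partial_{\vp'})}\Big)\bar V(\{0\},\vp)\,\bar V(\{y\},\vp')\Big|_{\vp'=\vp}.
\]
Every term contains a factor $\Gamma_{j+1}$. Hence only $O(L^{dj})$ sites $y$ contribute, and \eqref{eq:cov} with $d=2\alpha$ shows that the rescaled coefficients are $O(1)$. We list the terms by the number of contractions.
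\begin{itemize}
\item One contraction gives the density of $-\frac12(\Psi,\Gamma_{j+1}\Psi)$, where $\Psi=g|\vp|^2\vp+\bar\nu\vp-z\Delta\vp$. This produces $a_1,a_4,a_6,a_7$. There is no $z^2$ term, because its Fourier symbol vanishes to fourth order at $0$.
\item For two contractions, the Hessian at a constant field, without the $z$-term, is $g(|\vp|^2+2\vp\vp^{\mathsf T})+\bar\nu$. The trace of its square is $(n+8)g^2|\vp|^4+2(n+2)g\bar\nu|\vp|^2+n\bar\nu^2$, which gives the two terms with $\beta_j$. The $z$-term gives $a_3$. All quadratic terms here involve a single site, so they do not affect $\mathsf z$.
\item Three contractions give $a_2$ and $a_5$, and four give a constant.
\end{itemize}
By \eqref{eq:Pi}, we may replace $\bar V$ by $(\mathsf g,\mathsf n,\mathsf z)$ in these terms at a cost $O(v^3)$.

By Parseval's identity, $\sum_{i<j}\beta_i=(n+8)(2\pi)^{-d}\int(\hat C_{>0}^2-\hat C_{>j}^2)\,dp$. We use \eqref{eq:fourier}. On $|p|\le L^{-j}$ the integrand is $O(L^{\alpha j}|p|^{-\alpha})$, with integral $O(1)$. On $|p|>L^{-j}$ the integral of $\hat C_{>j}^2$ is $O(1)$, while $\hat C_{>0}^2=|p|^{-d}(1+O(|p|^2))$. This gives the last claim.
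\end{proof}

\section{Critical trajectory}\label{sec:flow}

From now on $\Gamma=\Gamma_{j+1}$. For $\mathsf c=1+z_0>0$, the substitution $\vp\mapsto\mathsf c^{1/2}\vp$ turns the density of the model into $e^{-\frac12(\vp,(-\Delta)^{\alpha/2}\vp)-V_0(\Lambda_N)}$, where
\[
V_0=(\mathsf c^2g,\ \mathsf c\nu,\ z_0).
\]
Recall that $z_0=0$ if $\eta>0$. We take $K_0=0$, and set $\tg_j=g$ if $d>2\alpha$ and $\tg_j=(g^{-1}+\mathsf Bj\log L)^{-1}$ if $d=2\alpha$. In both cases $\ep_j\to0$. Until Lemma~\ref{lem:lambda} we work on $\Z^d$ with $\sigma=0$.

\begin{proposition}\label{prop:crit}
There are real $\nu_0,z_0=O(g)$ such that the flow satisfies $V_j\in\cD_j(1/4)$ and $\|V_j^{(2)}\|_j=O(\ep_j^2)$ for all $j$. If $d>2\alpha$, then $g_j$ converges to a limit $g(1+O(g^{1/2}))$. If $d=2\alpha$, then for a suitable $\mathsf a=O(1)$,
\[
g_j,\ \mathsf g_j=\tg_j\big(1+O(\tg_j^{1/2})\big),\qquad|\mathsf m_j|\le\tg_j^{3/2},\qquad|\mathsf z_j|\le\mathsf a\tg_j,\qquad\|V_j^{(2)}\|_j\le\tfrac12\rho_j^2 .
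\]
\end{proposition}

\begin{proof}
Let $\mathsf y_j=(\nu_j,z_j)$ if $d>2\alpha$, and $\mathsf y_j=(\mathsf n_j,\mathsf z_j)$ if $d=2\alpha$. In either case $(g_j,K_j,\mathsf y_j)$ determines $V_j$.

Given a real sequence $(\mathsf y_j)_{j\ge0}$, define $(g_j,K_j)$ recursively by the RG map, starting from $g_0=(1+z_0)^2g$. Let $\mathsf y_j+\mathsf e_j$ be the value of $\mathsf y$ that the map produces at scale $j+1$; we overwrite it by $\mathsf y_{j+1}$ before the next step. Put
\[
\mathsf y'_j=-\sum_{i\ge j}\mathsf e_i .
\]
A fixed point of $\mathsf y\mapsto\mathsf y'$ is a true trajectory. We show that this map preserves a product of compact rectangles, with uniformly convergent series. Each $\mathsf e_i$ depends continuously on finitely many coordinates, so the Schauder--Tychonoff theorem then provides a fixed point.

If $d>2\alpha$, take the rectangles $\|(0,\mathsf y_j)\|_j\le\mathsf a\ep_j^2$. By \eqref{eq:Vplus} and \eqref{eq:Kbound}, inductively, $|g_{j+1}-g_j|/g$ and $\|(0,\mathsf e_j)\|_j$ are $O(\ep_j^2)$, with constants independent of $\mathsf a$. These bounds are summable, and the weights in $\|\cdot\|_j$ are non-decreasing in $j$. All claims follow for large $\mathsf a$ and small $g$.

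If $d=2\alpha$, take the rectangles $|\mathsf m_j|\le\tg_j^{3/2}$, $|\mathsf z_j|\le\mathsf a\tg_j$. Suppose that $|g_j/\tg_j-1|<1/8$ and $\|K_j\|_j^\circ\le C_\circ v_j^2$. Then \eqref{eq:Pi} gives $L^{\alpha j}|\nu_j|,|z_j|\le\frac12\mathsf a^2\tg_j$ for large $\mathsf a$ and small $g$. This says that $\|V_j^{(2)}\|_j\le\frac12\rho_j^2$, so Proposition~\ref{prop:second} and Lemma~\ref{lem:pt} apply. Overwriting $\mathsf y$ does not change $\mathsf g$, so \eqref{eq:g} gives
\[
\mathsf g_{j+1}^{-1}=\mathsf g_j^{-1}+\beta_j+O(\tg_j^{1/2}).
\]
Since $\sum_{i\le j}\tg_i^{1/2}=O(\tg_j^{-1/2})$, we get $\mathsf g_{j+1}^{-1}=\tg_{j+1}^{-1}+O(\tg_{j+1}^{-1/2})$, which advances the induction.

By \eqref{eq:m} and \eqref{eq:z}, the two components of $\mathsf e_j$ are $O(L^{-\alpha j}\tg_j^2)$ and $O(\tg_j^2)$. For small $g$ the constants are independent of $\mathsf a$. As $\sum_{i\ge j}\tg_i^2=O(\tg_j)$, the rectangles are preserved for large $\mathsf a$.
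\end{proof}

Fix such a trajectory, and define $\mathsf c=1+z_0$ and $\nu_c=\nu_0/\mathsf c$. Now replace $\nu_0$ by $\nu_0+t$ with $t\in\mathbb C$, keeping $g_0$ and $z_0$ fixed. In the next proposition, $\Delta$ denotes the resulting change in a quantity.

\begin{proposition}\label{prop:unstable}
There are $D_j>0$ with the following property. For $|t|<t_j:=(8L^{d}D_jL^{dj}h_j^2)^{-1}$, the flow exists up to scale $j$, lies in $\cD_j(1/2)$, and satisfies
\[
\Delta\nu_j=tD_j(1+O(\ep_j^2)),\qquad\|(\Delta g_j,0,\Delta z_j)\|_j=O(\ep_j^2).
\]
As $j\to\infty$, $D_j$ converges to a positive limit if $d>2\alpha$, and $j^\gamma D_j$ does so if $d=2\alpha$.
\end{proposition}

\begin{proof}
Apply Cauchy's inequality to \eqref{eq:Vplus}--\eqref{eq:rem}, on $\cD_j$ for $V$ and on the ball of radius $\ep_j$ for $K$. This gives $M=O(1)$ such that, on $\cD_j(1/2)$ and under \eqref{eq:Kbound},
\[
\|\Delta K_+\|_+\le\|\Delta K\|_j+M\ep^2\|\Delta V\|_j,\qquad\|\Delta V_+-\Delta V\|_j\le M\big(\|\Delta K\|_j+\ep^2\|\Delta V\|_j\big).
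\]
Let $\mu_j=\ep_j^2L^{dj}h_j^2|\Delta\nu_j|=L^{(d/2-2\delta)j}|\Delta\nu_j|$. We claim that, as long as the flow has stayed in these domains at the earlier scales,
\begin{equation}\label{eq:cone}
\|\Delta K_j\|_j\le M\mu_j,\qquad\|(\Delta g_j,0,\Delta z_j)\|_j\le M(M+1)\mu_j .
\end{equation}
Indeed, \eqref{eq:cone} at scale $j$ implies $\ep_j^2\|\Delta V_j\|_j=\mu_j$. Hence $\Delta\nu_{j+1}=(1+\vartheta_j(t))\Delta\nu_j$ with $\vartheta_j(t)=O(\ep_j^2)$, and so $\mu_{j+1}\ge4L^{2\delta}\mu_j$. The weights of $g$ and $z$ in the norm grow by a factor at most $2L^{2\delta}$. This gives \eqref{eq:cone} at scale $j+1$.

Put $D_j=\prod_{i<j}(1+\vartheta_i(0))$. Then $\ep_i^2/t_i$ grows at least geometrically. Assume the proposition at scales $i<j$. Each $\vartheta_i$ is then analytic for $|t|<t_i$, and the Schwarz lemma gives
\[
\sum_{i<j}|\vartheta_i(t)-\vartheta_i(0)|\le\sum_{i<j}O(\ep_i^2)|t|/t_i=O(\ep_j^2)\qquad(|t|<t_j).
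\]
This proves the formula for $\Delta\nu_j$. With \eqref{eq:cone}, it also shows that the flow lies in $\cD_j(1/2)$. If $d>2\alpha$, then $D_j$ converges because $\sum_i\ep_i^2<\infty$.

Let $d=2\alpha$, and let a dot denote $\partial_t$ at $t=0$. By \eqref{eq:cone} and the first bound in \eqref{eq:Pi},
\[
\dot{\mathsf n}_j=D_j\big(1+O(\tg_j^{1/2})\big),\qquad\dot{\mathsf g}_j=O(\tg_j)\dot{\mathsf m}_j,\qquad\dot{\mathsf z}_j=O(\tg_j^{1/2})\dot{\mathsf m}_j .
\]
For $|t|<\ep_j^2t_j$, Proposition~\ref{prop:second} applies at all scales up to $j$. The error in \eqref{eq:m} is analytic and $O(\tg_j^3)$ on this disc, so its derivative at $0$ is $O(\tg_j^2)\dot{\mathsf m}_j$. Differentiating \eqref{eq:m} and comparing with \eqref{eq:g}, we find
\[
\frac{\dot{\mathsf n}_{j+1}}{\dot{\mathsf n}_j}=1-\gamma\beta_j\mathsf g_j+O(\tg_j^{3/2})=\Big(\frac{\mathsf g_{j+1}}{\mathsf g_j}\Big)^\gamma\big(1+O(\tg_j^{3/2})\big).
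\]
The errors are summable. Hence $D_j/\mathsf g_j^\gamma$ converges to a positive limit.
\end{proof}

We now restore the observables, with $\lambda_0=(1,1)$ and $q_0=0$.

\begin{lemma}\label{lem:lambda}
Suppose that $V_i\in\cD_i$ for $i\le j$. Then the flow with observables exists up to scale $j$, and
\[
\lambda_{j,\#}=1+O(\ep^2_{j\wedge j_\ox}),\qquad q_j=w_j(\o,\x)+O(\ep_{j_\ox}\ell^2_{j_\ox}).
\]
On the critical trajectory, $q_j$ converges as $j\to\infty$.
\end{lemma}

\begin{proof}
We argue by induction on $j$, so that \eqref{eq:Kbound} is available. The flow of $\lambda$ stops at $j_\ox$, so assume $j\le j_\ox$. By the graded structure and Lemma~\ref{lem:local}, we may compute $\lambda_{j,\#}$ on $\Lambda_{j+1}$ with $\#$ as the only marked point.

Let $Z=\E_{w_j}\theta[e^{\sigma_\#\vp^{(1)}_\#-V_0(\Lambda_{j+1})}]$. Gaussian integration by parts gives
\[
Z_\#=\vp_\#^{(1)}Z_\bulk+\sum_yw_j(\#,y)\,\partial Z_\bulk/\partial\vp^{(1)}_y .
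\]
At a constant field the last derivative does not depend on $y$, because $Z_\bulk$ is translation invariant. Let $F(t)$ be $(I_j\circ K_j)(\Lambda_{j+1})$ at the constant field $(t,0,\dots,0)$. Comparison with \eqref{eq:id} yields
\[
(\lambda_{j,\#}-1)\,tF_\bulk(t)=L^{-d(j+1)}\hat w_j(0)F_\bulk'(t)-F_\#(t).
\]
Take $t=h_j/2$. By \eqref{eq:Kbound}, we have $1/F_\bulk=O(1)$, $F_\bulk'=O(h_j^{-1})$ and $F_\#=O(\ep_j\ell_j)$. Using \eqref{eq:fourier} and $\ell_j/h_j\le\ep_j$, we obtain $\lambda_{j,\#}-1=O(\ep_j^2)$. In particular $|\lambda_{j,\#}|<2$, so the induction continues.

Finally, $\Gamma_{i+1}(\o,\x)$ is $O(\ell_i^2)$ and vanishes for $i+1<j_\ox$. The statements about $q_j$ follow by summing \eqref{eq:obs}.
\end{proof}

\section{Final integral}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:window}]
Write $\mathsf b=\mathsf c^{-1/2}\mathsf b_N$. By Propositions~\ref{prop:crit} and \ref{prop:unstable}, and since $\gamma-\frac12=\frac{n-4}{2(n+8)}$, we can choose $c_1$ and $c_2$ so that
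\begin{equation}\label{eq:norming}
g_NL^{dN}\mathsf b^4\to1,\qquad\mathsf c\,\mathsf w_ND_NL^{dN}\mathsf b^2\to1,
\end{equation}
where $g_N$ is taken on the critical trajectory. This gives the stated $c_1$.

Let $t=\mathsf cs\mathsf w_N$ and $j=N-m$. For large $N$ we have $|t|/t_j\lesssim|s|L^{d-dm/2}$. We can therefore fix $m\ge1$ so that $|t|<t_j$ for all $s$ in the given compact set. By Lemma~\ref{lem:local}, the flow on $\Lambda=\Lambda_N$ exists up to scale $j$ and obeys \eqref{eq:Kbound}. Below, constants may depend on $m$. Note that $\mathsf b$ is comparable to $h_j$, and $\ell_j=O(\ep_j\mathsf b)$.

\emph{The remaining modes.} Let $\zeta'$ be the Gaussian field on $\Lambda$ with Fourier multiplier $\one_{p\ne0}\hat C_{>j}(p)$. Up to a constant, the measure $e^{-\frac12(\vp,(-\Delta)^{\alpha/2}\vp)}d\vp$ is the distribution of $\mathsf by+\zeta'+\zeta$. Here $y\in\R^n$ has Lebesgue measure, and $\zeta$ is independent with covariance $w_j$. The constant mode of $\zeta$ is absorbed by a translation of $y$.

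Put $\Theta=\ell_j^{-1}[\zeta']^{(0)}_{j,\Lambda}$. By \eqref{eq:fourier}, each $\ell_j^{-1}L^{jp}\nabla^p\zeta'_x$ has bounded variance. As in Appendix~\ref{app:super}, $\E e^{c\Theta^2}\le2$ for some $c=c(m,L)>0$.

By Lemma~\ref{lem:sob}(ii), $\log\tilde G_j(\Lambda,\cdot)$ is bounded by a translation-invariant quadratic form with multiplier
\[
\mathsf Q(p)=C\ep_0^2L^{-\alpha j}(L^j|p|)^2(1+L^j|p|)^{2p_\Phi+2d}.
\]
Since $\alpha\le2$, \eqref{eq:fourier} gives $\mathsf Q(p)\hat C_{>j}(p)\le C_L\ep_0^2(1+L^j|p|)^{-d-1}$, with $C_L$ independent of $m$. For small $g$ this is at most $1/16$, and its sum over the dual torus is bounded in $N$. Hence
\[
\E\tilde G_j(\Lambda,\zeta')^4\le\prod_{p\ne0}\big(1-8\mathsf Q(p)\hat C_{>j}(p)\big)^{-n/2}=O(1).
\]

\emph{The integrand.} Let $\vp=\mathsf by+\zeta'$, and let $\psi$ be deterministic with $\|\psi\|_{j,\Lambda}=O(\ep_j)$. Write $\mathcal Z=(I_j\circ K_j)(\Lambda,\vp+\psi)$. Since $\nabla\vp=\nabla\zeta'$, the argument of Lemma~\ref{lem:stab} gives
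\[
|I_j(b,\vp+\psi)|\lesssim e^{-W_j(b,\vp)+C\ep_j^2\Theta^2}.
\]
The product of $\tilde G_j(X,\vp)$ over the components $X$ of a polymer is at most $\tilde G_j(\Lambda,\zeta')$. Also $W_j(\Lambda,\vp)\ge c'|y|^2-O(\ep_j^2\Theta^2)$ for some $c'>0$. There are only $2^{L^{dm}}$ polymers, so for $|\sigma_\#|\le\ks_j$,
\begin{equation}\label{eq:dom}
\big|\mathcal Z-e^{-V_j(\Lambda,\vp+\psi)}\big|\le O(\ep_j)\,\tilde G_j(\Lambda,\zeta')\,e^{-c'|y|^2+O(\ep_j^2\Theta^2)}.
\end{equation}
The term $e^{-V_j(\Lambda,\vp+\psi)}$ obeys the same bound without the factor $\ep_j$. By Propositions~\ref{prop:crit} and \ref{prop:unstable} and \eqref{eq:norming},
\[
V_j(\Lambda,\vp+\psi)=\tfrac14|y|^4+\tfrac s2|y|^2+o(1)(1+|y|+\Theta)^4 .
\]
By H\"older's inequality it follows that, for every fixed $c''$,
\begin{equation}\label{eq:L1}
\int_{\R^n}\E\Big[e^{c''(|y|+\Theta)}\big|\mathcal Z_\bulk-e^{-\frac14|y|^4-\frac s2|y|^2}\big|\Big]dy\longrightarrow0 .
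\end{equation}

\emph{Proof of (iii).} Let $F=\mathsf c^{1/2}F_N$ and $\psi=w_jF$. By \eqref{eq:fourier} and the smoothness of $f$, we have $[\psi]^{(0)}_{j,\Lambda}=O(\ell_j)$. A Gaussian shift in $\zeta$ and \eqref{eq:id} give
\[
\langle e^{(\vp,F_N)}\rangle=e^{\frac12(F,w_jF)}\,\frac{\int\E[e^{a\cdot y+(F,\zeta')}\mathcal Z_\bulk]\,dy}{\int\E[\mathcal Z_\bulk|_{\psi=0}]\,dy}.
\]
Since $|(F,\zeta')|=O(\Theta)$, \eqref{eq:L1} shows that this is asymptotic to
\[
\E[e^{a\cdot Y_s}]\,\exp\big(\tfrac12(F,w_jF)+\tfrac12\E(F,\zeta')^2\big).
\]
The constant mode contributes $O(\ell_j^2/\mathsf b^2)=o(1)$ to the exponent. On the other modes the two covariances add up to $(-\Delta)^{-\alpha/2}$. Their Fourier sum converges to $\frac{\mathsf c}2(f,(-\Delta)^{-\alpha/2}f)$, because $f$ is smooth.

\emph{Proof of (i) and (ii).} Take $\psi=0$. The coefficient of $\sigma_\o\sigma_\x$ in the iterate of \eqref{eq:id} gives
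\[
\mathsf c^{-1}\langle\vp^{(1)}_\o\vp^{(1)}_\x\rangle=q_j+\frac{\int\E\big[\lambda_\o\lambda_\x\vp^{(1)}_\o\vp^{(1)}_\x\mathcal Z_\bulk+\lambda_\o\vp^{(1)}_\o\mathcal Z_\x+\lambda_\x\vp^{(1)}_\x\mathcal Z_\o+\mathcal Z_\ox\big]dy}{\int\E[\mathcal Z_\bulk]\,dy},
\]
with $\lambda=\lambda_j$. For $*\ne\bulk$, $\ks_j^{|*|}|\mathcal Z_*|$ is bounded by the right side of \eqref{eq:dom}. With \eqref{eq:L1}, this yields, uniformly in $\x$,
\[
\mathsf c^{-1}\langle\vp^{(1)}_\o\vp^{(1)}_\x\rangle=q_j+\lambda_\o\lambda_\x\mathsf b^2\big(\tfrac1n\E|Y_s|^2+o(1)\big)+O(\ep_j)\big(\mathsf b^2+\ks_j^{-2}\big).
\]

For $s=0$ and fixed $\x$, the right side converges to $\lim_jq_j$. By Lemma~\ref{lem:lambda}, this limit is $(-\Delta)^{-\alpha/2}(\o,\x)+O(\ep_{j_\ox}\ell_{j_\ox}^2)$. Since $\ell_{j_\ox}^2=O(|\x|^{-(d-\alpha)})$ and $\ep_{j_\ox}\to0$ as $|\x|\to\infty$, part (i) follows.

For (ii), note that $|\x|\to\infty$ forces $j\wedge j_\ox\to\infty$, so $\lambda_\#\to1$. Moreover $\ks_j^{-2}\le\ell_{j_\ox}^2+\ell_j^2$, and $C_{>j}(\o,\x)=O(\ell_j^2)=o(\mathsf b^2)$. By Lemma~\ref{lem:lambda}, all errors are $o(|\x|^{-(d-\alpha)}+\mathsf b^2)$, as required.
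\end{proof}

\appendix

\section{Functional inequalities}

Fields on the torus are regarded here as periodic fields on $\Z^d$.

\begin{lemma}\label{lem:sob}
Let $D$ be a cube of side $\asymp L^j$.
\begin{enumerate}
\item[(i)] For $1\le q\le p_\Phi$, let $\vp^{[q]}$ be $\vp$ minus the polynomial of degree less than $q$ whose forward differences of order less than $q$ agree with those of $\vp$ at a fixed $x_0\in D$. Then $[\vp^{[q]}]^{(0)}_{j,D}\lesssim[\vp]^{(q)}_{j,D}$.
\item[(ii)] $\max_{x\in D}|\vp_x|^2\lesssim L^{-dj}\sum_{p\le d}L^{2jp}\sum_{x\in D}|\nabla^p\vp_x|^2$, where all directions are summed.
\item[(iii)] There is $c_0>0$, independent of $L$, such that for real $\vp$ and $B\in\cB_+$,
\[
c_0\|\vp\|^2_{+,B^\diamond}\le W_+(B,\vp)+(\kappa_+-\kappa_j)\cE(B,\vp)+\tfrac12\ep_0^2S_+(B,\vp)^2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The differences of $\vp^{[q]}$ and $\vp$ of order at least $q$ agree. Let $p<q$. Since $\nabla^{-e}=-\nabla^e-\nabla^e\nabla^{-e}$, a difference of $\vp^{[q]}$ of order $p$ at $x_0$ is bounded by differences of order $p+1$ there. Summing along paths gives $|\nabla^p\vp^{[q]}|_D\lesssim L^j|\nabla^{p+1}\vp^{[q]}|_D$. Now iterate.

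(ii) On an interval $\mathsf I$ we have $\max_{\mathsf I}|f|\le\av_{\mathsf I}|f|+\sum_{\mathsf I}|\nabla f|$. Apply this in each coordinate, and then use the Cauchy--Schwarz inequality.

(iii) Put $\kappa'=\one_{d>2\alpha}L^{(2-d)(j+1)}k_+^{-2}$, so that $\kappa'\le\kappa_+-\kappa_j$. The seminorm $\mathcal N=(W_+(B,\cdot)+\kappa'\cE(B,\cdot))^{1/2}$ satisfies $\mathcal N\lesssim\|\cdot\|_{+,B^\diamond}$. The reverse inequality holds on affine fields, by direct computation; when $d=2\alpha$ this uses $k_+=h_+$. Finally, (i) gives $\|\vp^{[2]}\|_{+,B^\diamond}\lesssim\ep_+S_+(B,\vp)$, and $\ep_+\le\ep_0$. The triangle inequality completes the proof.
\end{proof}

\section{Supermartingale bound}\label{app:super}

\begin{proof}[Proof of Lemma~\ref{lem:super}]
By Lemma~\ref{lem:sob}(ii) at scale $j+1$ and \eqref{eq:cov}, $\|\zeta\|_B^2$ is at most $O(1)$ times a convex combination of squares of centred Gaussian variables with variance at most $1$. Jensen's inequality gives $\E_\Gamma e^{c\|\zeta\|_B^2}\le2$ for some $c$ with $1/c=O(1)$. Colour the $(j+1)$-blocks with $5^d$ colours, so that blocks of the same colour are more than $2L^{j+1}$ apart. Within a colour the variables $\|\zeta\|_B$ are independent. H\"older's inequality gives the first bound, with $c_L=5^{-d}c$.

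For the second bound, fix $t_i\in[0,1]$ and write $S_B=S_+(B,\vp)$. The sets $X_i^\diamond$ are more than $L^j/2$ apart. Therefore the cutoff
\[
\mathsf t(x)=\max_it_i\big(1-4L^{-j}\dist(x,X_i^\diamond)\big)_+
\]
equals $t_i$ on $X_i^\diamond$. It has Lipschitz constant $4L^{-j}$, and every edge meeting its support lies in $U^\diamond$. By summation by parts,
\[
\sum_i\cE(X_i^\diamond,\vp+t_i\zeta)\le\cE(U^\diamond,\vp+\mathsf t\zeta)=\cE(U^\diamond,\vp)-2(\mathsf t\zeta,\Delta\vp)+\cE(U^\diamond,\mathsf t\zeta).
\]
We have $\kappa_jL^{(d-2)j}\ell_j^2\le2\ep_0^2$. So the last two terms, multiplied by $\kappa_j$, are at most
\[
O(\ep_0^2)\sum_{B\subset U}\big(S_B\|\zeta\|_B+\|\zeta\|_B^2\big)\le\ep_0^2\sum_{B\subset U}\big(\tfrac14S_B^2+O(\|\zeta\|_B^2)\big).
\]
For the higher derivatives, whatever value $t\in[0,1]$ is used in each block,
\[
\sum_{b\subset B}S_j(b,\vp+t\zeta)^2\le2L^{\alpha-4}S_B^2+2L^d\|\zeta\|_B^2\le\tfrac14S_B^2+2L^d\|\zeta\|_B^2 .
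\]
Adding these bounds and applying Lemma~\ref{lem:sob}(iii), we obtain
\[
\sum_i\log\tilde G_j(X_i,\vp+t_i\zeta)-2W_+(U,\vp)\le\log G_+(U,\vp)+\sum_{B\subset U}\big(O(\ep_0^2)\|\zeta\|_B^2-c_0\|\vp\|^2_{+,B^\diamond}\big).
\]
It remains to add $\log\Omega^U$, and to take $\ep_0$ so small that the term $O(\ep_0^2)$ is at most $c_L/4$.
\end{proof}

\end{document}
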